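\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand*{\sd}{\mathrm{sd}}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of the lower bound for balancers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\medskip

\noindent{\bfseries Abstract:} Couëtoux, Gastaldi and Naves modeled the
conveyor belts of Factorio by splitter networks, and proved that balancing
$n$ belts takes $\Omega(n\log n)$ splitters. We give a self-contained proof of
their bound in less than a page, with twice their constant. It sums one
inequality over the splitters and uses neither an algorithm nor a decision
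tree. We then allow splitters with a missing belt. In that model the number
of inputs in the bound has to be replaced by the total throughput. We prove
the corrected bound by describing a steady-state with one number per
splitter. This also gives short proofs of their theorems on the computation
and uniqueness of steady-states.

\section{Introduction}

In the video game Factorio, items travel on conveyor belts. A splitter joins
two incoming belts to two outgoing belts, moves as many items as it can, and
otherwise treats its belts equally. Players assemble splitters into
balancers, which spread any supply evenly over their outputs, and they want
these to be small. Couëtoux, Gastaldi and Naves~\cite{cgn} turned this into a
problem on directed graphs, and showed that the usual designs, with
$O(n\log n)$ splitters for $n$ belts, are optimal up to a constant factor.

Their proof follows a run of their blocking-flow-like algorithm. It contracts
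the support of each augmenting circulation, unfolds the result into a possibly
infinite decision tree, and applies the theorem of Knuth and Yao~\cite{ky} on
sampling with a fair coin. The steady-states met along the run must be
balanced. This rests on the uniqueness of the output throughputs, which they
obtain from a confluence argument and from gadgets that simulate capacities.

Our goal is to remove this machinery. We keep from~\cite{cgn} the plan of
charging each input separately, and the cost function $\nu$ of Knuth and Yao.
We use $\nu$ as a potential on the arcs, written as a series of fractional
parts as in~\cite{lumbroso}. Bounding the growth of a potential gate by gate
is a classical method; the closest instance we know is Ailon's entropy bound
for Fourier circuits~\cite{ailon}.

For networks with missing belts, we write the throughput of an arc as the
minimum of what its tail offers and what its head accepts. Daganzo's cell
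transmission model of road traffic~\cite{daganzo} has flows of this form, and
cutting the arcs of a vertex at a common height is the diversifying rule
studied by Karzanov~\cite{karzanov} for stable assignments. Our uniqueness
proof is a static version of the principle that monotone conservative systems
are $\ell_1$-nonexpansive~\cite{ct,cls}. Residual graphs, augmentation along
stationary distributions, and the observation that a throughput first rises
and then falls all come from~\cite{cgn}.

The remainder of this section gives the definitions and statements.
Section~\ref{sec:lower} contains the whole proof of the lower bound.
Sections~\ref{sec:levels} and~\ref{sec:partial} deal with missing belts, and
Section~\ref{sec:persp} lists two questions. No result of the papers above is
used in the proofs.

\subsection{Splitter networks and their steady-states}

For a vertex or a set of vertices $X$, let $\delta^+(X)$ and $\delta^-(X)$ be
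the sets of arcs leaving and entering it. A loop both leaves and enters its
vertex, but neither leaves nor enters a set. For a function $f$ and a set $A$,
let $f(A)=\sum_{a\in A}f(a)$.

\begin{definition}
A \emph{splitter network} is a finite directed graph $G=(V,E)$, loops and
parallel arcs allowed, with $V=I\uplus S\uplus O$. Each \emph{input} $i\in I$
has a single arc, which leaves it. Each \emph{output} $o\in O$ has a single
arc, which enters it. Each \emph{splitter} $s\in S$ has in-degree and
out-degree two. In a \emph{partial} splitter network, these two degrees are
only required to be at most two. Inputs and outputs are called
\emph{terminals}.
\end{definition}

Partial networks appear in~\cite{cgn} as a convention: a missing arc is
supplied by a dummy terminal of capacity zero. Such an arc carries nothing and
constrains nothing, so we leave it out.

\begin{definition}
Given \emph{capacities} $c:I\cup O\to[0,1]$, a \emph{steady-state} is a pair
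$(t,F)$ such that:
\begin{enumerate}[label=R\arabic*,nosep]
\item $t:E\to[0,1]$ gives the \emph{throughput} of each arc;
\item $F\subseteq E$; the arcs of $F$ are \emph{fluid} and the others are
  \emph{saturated};
\item\label{r:in} the arc $e$ of an input $i$ has $t(e)\le c(i)$, with
  equality if $e$ is fluid;
\item\label{r:out} the arc $e$ of an output $o$ has $t(e)\le c(o)$, with
  equality if $e$ is saturated;
\item\label{r:cons} $t(\delta^-(s))=t(\delta^+(s))$ at each splitter $s$;
\item\label{r:pull} if $e,e'$ enter the same splitter and $e$ is saturated,
  then $t(e)\ge t(e')$;
\item\label{r:push} if $e,e'$ leave the same splitter and $e$ is fluid, then
  $t(e)\ge t(e')$;
\item\label{r:max} if a saturated arc $e$ enters a splitter and a fluid arc
  $e'$ leaves it, then $t(e)=1$ or $t(e')=1$.
\end{enumerate}
\end{definition}

We call an arc with throughput less than $1$ \emph{jammed} if it is saturated,
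and \emph{starved} if it is fluid. Rule~\ref{r:max} says that no splitter has
both a jammed incoming arc and a starved outgoing arc.

\subsection{Lower bounds on the number of splitters}

\begin{definition}
A network with $n$ inputs and $p\ge1$ outputs is an \emph{$(n,p)$-balancer} if,
for all capacities $c$ equal to $1$ on $O$, some steady-state has the same
throughput on all output arcs.
\end{definition}

Let $\{x\}$ be the fractional part of $x$. For $x\ge0$ and an integer
$p\ge1$, set
\[
  \nu(x)=\sum_{j\ge0}2^{-j}\{2^jx\},\qquad \kappa(p)=p\,\nu(1/p).
\]
Write $\mathrm{binary}_k(x)$ for the bit of weight $2^{-k}$ in $x$, using the
terminating expansion if there is one. Then
$2^{-j}\{2^jx\}=\sum_{k>j}2^{-k}\,\mathrm{binary}_k(x)$, and therefore
\[
  \kappa(p)=p\sum_{k\ge0}\frac{k}{2^k}\,\mathrm{binary}_k\!\left(\frac1p\right),
\]
which is the quantity used in~\cite{cgn}. Each $j$ with $2^j<p$ contributes
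$1/p$ to $\nu(1/p)$. Hence $\kappa(p)\ge\lceil\log_2p\rceil$, and
$\kappa(2^k)=k$.

\begin{theorem}\label{thm:main}
Every splitter network that is an $(n,p)$-balancer has
$|S|\ge\frac12\,n\,\kappa(p)$.
\end{theorem}

This is Theorem~1.12 of~\cite{cgn} with $\frac12$ in place of $\frac14$. Their
Theorem~1.11 reaches $\frac12$ under an additional hypothesis of no
saturation. The bound is attained by their simple balancer, which has
$n=p=2^k$ and $k2^{k-1}$ splitters.

\subsection{Partial networks}

Counting arcs shows that a splitter network has as many inputs as outputs.
Partial networks allow $n\neq p$, and saturation matters in them even when all
the outputs have capacity $1$. To handle them we reprove Theorem~1.5
of~\cite{cgn} and the uniqueness theorem of its Section~7. Let $G_z$ be $G$
with all terminals identified into a vertex $z$. Let $\sd(G_z)$ bound the time
needed to find a stationary distribution on an orientation of a subgraph of
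$G_z$. Arithmetic operations have unit cost.

\begin{theorem}\label{thm:algo}
In a partial splitter network with capacities, a steady-state exists and can
be found in time $O(|S|^2+|S|\,\sd(G_z))$. All steady-states have the same
throughputs on the arcs of the terminals.
\end{theorem}

\begin{theorem}\label{thm:partial}
Let $G$ be a partial $(n,p)$-balancer, and let $T$ be its total output
throughput when all capacities are $1$. Then $|S|\ge\frac14\,T\,\kappa(p)$. If
some steady-state for these capacities has no saturated arc, then $T=n$ and
$|S|\ge\frac12\,n\,\kappa(p)$.
\end{theorem}

The proof in~\cite{cgn} counts one unit of throughput per input, which amounts
to assuming $T=n$. For partial networks, $T$ cannot be replaced by $n$. Indeed,
merge $n=2^k$ inputs into one arc with a binary tree, and spread that arc over
$n$ outputs with a complete binary tree. The automorphisms fixing the inputs
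act transitively on the outputs, so this is a balancer by
Theorem~\ref{thm:algo}. It has $2n-2$ splitters, which is less than
$\frac14nk$ for $k\ge8$.

\section{The lower bound}\label{sec:lower}

The function $\nu$ has period $1$ and $\nu(0)=0$. It is subadditive, because
the fractional part is. Separating the term $j=0$ gives
$2\nu(x)-\nu(2x)=2\{x\}$. For a nonnegative function $f$ on the arcs of a
directed graph, let
\[
  \Phi_f(v)=\sum_{e\in\delta^+(v)}\nu(f(e))-\sum_{e\in\delta^-(v)}\nu(f(e)).
\]
Every arc appears once with each sign, so $\sum_v\Phi_f(v)=0$.

\begin{lemma}\label{lem:pot}
Suppose that $f(\delta^-(v))=f(\delta^+(v))$, that $v$ has $d\le2$ outgoing
arcs, and that $f$ equals $x\ge0$ on each of them. Then $\Phi_f(v)\le2x$.
\end{lemma}

\begin{proof}
By subadditivity, $\Phi_f(v)\le d\,\nu(x)-\nu(dx)$. This is $0$ if $d\le1$, and
$2\{x\}$ if $d=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
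Deleting the connected components without a terminal leaves a balancer, so we
assume there are none. Since splitters have equal in-degree and out-degree,
\begin{equation}\label{eq:cut}
  |\delta^-(X)|=|\delta^+(X)|>0\qquad\text{for every nonempty }X\subseteq S.
\end{equation}
For an input $i$, give capacity $1$ to $i$ and to the outputs, and capacity $0$
to the other inputs. Let $(t_i,F_i)$ be a steady-state with $t_i$ constant on
the output arcs.

\medskip\noindent\emph{Step 1: no arc is jammed.}
Let $X$ be the set of heads of jammed arcs. By~\ref{r:out}, $X\subseteq S$.
By~\ref{r:pull}, the arcs of $\delta^-(X)$ have throughput less than $1$. An
arc of $\delta^+(X)$ is not jammed, as its head is outside $X$, and is not
starved, by~\ref{r:max}. So it has throughput $1$. If $X$ were nonempty,
\eqref{eq:cut} would give $t_i(\delta^-(X))<t_i(\delta^+(X))$,
contradicting~\ref{r:cons}.

Thus every arc with throughput less than $1$ is fluid. By~\ref{r:push}, the two
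arcs leaving a splitter $s$ have the same throughput, which we call $x_i(s)$.
By~\ref{r:in}, the arc of $i$ carries $1$ and the other input arcs carry $0$.
Hence each output arc carries $1/p$.

\medskip\noindent\emph{Step 2: each input costs $\kappa(p)$.}
The function $\Phi_{t_i}$ is $0$ at each input and $-\nu(1/p)$ at each output.
Its sum is zero, so Lemma~\ref{lem:pot} gives
\begin{equation}\label{eq:one}
  \kappa(p)=\sum_{s\in S}\Phi_{t_i}(s)\le2\sum_{s\in S}x_i(s).
\end{equation}

\noindent\emph{Step 3: $x=\sum_ix_i$ is at most $1$.}
The function $t=\sum_it_i$ satisfies~\ref{r:cons}. It equals $1$ on the input
arcs and $x(s)$ on the two arcs leaving $s$. Suppose that $x$ has maximum
$M>1$, and let $X$ be the set of splitters attaining it. Then $t\le M$, with
equality only on arcs whose tail is in $X$. The two arcs entering a splitter
of $X$ carry $2M$ in total, so both have their tail in $X$. This
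contradicts~\eqref{eq:cut}.

\medskip
Summing~\eqref{eq:one} over the inputs gives $n\,\kappa(p)\le2x(S)\le2|S|$.
\end{proof}

\section{Computing a steady-state}\label{sec:levels}

From now on $G$ is a partial splitter network.

\subsection{Levels}

\begin{definition}
A \emph{level function} is a map $h:V\to[0,2]$. It defines the throughputs
\[
  t_h(uv)=\min\{1,\;h(u),\;2-h(v)\}\qquad(uv\in E).
\]
It is \emph{conservative} if $t_h$ satisfies~\ref{r:cons}. It \emph{fits} $c$
if $h(i)=c(i)$ for each input $i$, and $h(o)=2-c(o)$ for each output $o$.
\end{definition}

One may think of $h(v)$ as the contents of a tank of volume $2$, which offers
what it holds and accepts what it has room for.

\begin{lemma}\label{lem:levels}
The throughput functions of the steady-states for $c$ are exactly the
functions $t_h$ with $h$ conservative and fitting $c$. For a steady-state
without saturated arcs, one can take $h\le1$ on $S$.
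\end{lemma}

\begin{proof}
Let $(t,F)$ be a steady-state. Define $h$ on the terminals so that it fits $c$.
For a splitter $s$, let $h(s)=t(e)$ if a starved arc $e$ leaves $s$, let
$h(s)=2-t(e)$ if a jammed arc $e$ enters $s$, and let $h(s)=1$ otherwise. This
is well defined by~\ref{r:pull}, \ref{r:push} and~\ref{r:max}, and $h(s)>1$
only if a jammed arc enters $s$. Consider an arc $uv$. By~\ref{r:in}
and~\ref{r:push}, $t(uv)\le h(u)$, with equality if $uv$ is starved.
By~\ref{r:out} and~\ref{r:pull}, $t(uv)\le2-h(v)$, with equality if $uv$ is
jammed. If it is neither, $t(uv)=1$. Hence $t=t_h$.

Conversely, let $h$ be conservative and fit $c$. Declare $uv$ fluid when
$t_h(uv)=\min\{1,h(u)\}$. This gives~\ref{r:in} and~\ref{r:push}. A saturated
arc $uv$ has $t_h(uv)=2-h(v)<1$, which gives~\ref{r:out} and~\ref{r:pull}. It
also forces $h(v)>1$, so the fluid arcs leaving $v$ have throughput $1$. This
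is~\ref{r:max}.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $h$ and $g$ be conservative, and let $X\subseteq S$ be such that $h\ge g$
on $X$ and $h\le g$ on $V\setminus X$. Then $t_h=t_g$ on
$\delta^+(X)\cup\delta^-(X)$.
\end{lemma}

\begin{proof}
A throughput is nondecreasing in the level of the tail and nonincreasing in
the level of the head. So $t_h-t_g$ is nonnegative on $\delta^+(X)$ and
nonpositive on $\delta^-(X)$. By~\ref{r:cons} it has the same sum on both sets.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:algo}]
Let $h$ and $g$ be conservative and fit $c$, and let $e$ be the arc of a
terminal. If $h=g$ at both ends of $e$, then $t_h(e)=t_g(e)$. Otherwise we may
assume $h>g$ at one end, and we apply Lemma~\ref{lem:cut} to
$X=\{v:h(v)>g(v)\}$, which contains no terminal.
\end{proof}

\subsection{Raising the levels}

Under a level function $h$, an arc $uv$ is in exactly one of three
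\emph{phases}:
\begin{itemize}[nosep]
\item \emph{rising}, if $h(u)<1$ and $h(u)+h(v)<2$; then $t_h(uv)=h(u)$;
\item \emph{flat}, if $h(u)\ge1>h(v)$; then $t_h(uv)=1$;
\item \emph{falling}, if $h(v)\ge1$ and $h(u)+h(v)\ge2$; then $t_h(uv)=2-h(v)$.
\end{itemize}
When levels increase, an arc can only move down this list, and a small enough
increase changes no phase. The \emph{residual arcs} are the rising arcs and
the reverses of the falling arcs. Those leaving a vertex $v$ come from
$\delta^+(v)$ if $h(v)<1$, and from $\delta^-(v)$ otherwise. So there are at
most two of them.

For an input $i$, the \emph{residual graph} $H$ is obtained from the residual
arcs by deleting those that leave a terminal other than $i$, and then
identifying all terminals into $z$. At most one arc leaves $z$.

\begin{lemma}\label{lem:barrier}
Let $h\le g$ be conservative, with $h(i)<g(i)$. Then $h(v)<g(v)$ for every
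splitter $v$ reachable from $z$ in $H$.
\end{lemma}

\begin{proof}
Otherwise, on a residual path from $i$ to $v$ through splitters, there is an
arc from some $u$ with $h(u)<g(u)$ to a splitter $w$ with $h(w)=g(w)$. If $uw$
is a rising arc of $G$, then $t_g(uw)>t_h(uw)$. If $wu$ is a falling arc of
$G$, then $t_g(wu)\le2-g(u)<t_h(wu)$. Both cases contradict
Lemma~\ref{lem:cut} with $X=\{w\}$.
\end{proof}

The algorithm starts with $h=0$ on $I\cup S$ and $h=2-c$ on $O$, so that
$t_h=0$. While some input $i$ has $h(i)<c(i)$, it does the following.
\begin{enumerate}[nosep]
\item In $H$, find a strongly connected component $C$ that is reachable from
  $z$ and that no arc leaves.
\item If $C$ is a single vertex, let $x=1$ on it. Otherwise let
  $x(v)=\pi(v)/d^+_H(v)$ on $C$, where $\pi$ is the stationary distribution of
  the random walk on $C$. Let $x=0$ outside $C$. Giving the value $x(v)$ to
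  each arc leaving $v$ defines a circulation $f$ of $H$.
\item View $x$ as a function on $V$, with $x(i)=x(z)$ and $x=0$ on the other
  terminals. Replace $h$ by $h+\varepsilon x$, where $\varepsilon>0$ is the
  first value at which an arc changes phase or the level of $i$ reaches $c(i)$.
\end{enumerate}

\begin{lemma}\label{lem:step}
Suppose that an iteration starts with $h\le g$, where $h$ and $g$ are
conservative and $g(i)\ge c(i)$. Then $\varepsilon$ is finite, and
$h+\varepsilon x$ is conservative and at most $g$.
\end{lemma}

\begin{proof}
For $0\le\lambda<\varepsilon$, adding $\lambda x$ to $h$ changes no phase. The
throughput of a rising arc $uv$ increases by $\lambda x(u)$, that of a falling
arc $uv$ decreases by $\lambda x(v)$, and that of a flat arc is unchanged. In
other words, we push $\lambda f$ along the residual arcs, which
preserves~\ref{r:cons}. By continuity the same holds for $\lambda=\varepsilon$,
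if this is finite.

Now take the largest $\lambda$ with $h+\lambda x\le g$. Equality holds at some
vertex in the support of $x$. If $\lambda<\varepsilon$, then $h+\lambda x$ is
conservative, has residual graph $H$, and is less than $c(i)\le g(i)$ at $i$.
This contradicts Lemma~\ref{lem:barrier}. So $\varepsilon\le\lambda$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:algo}]
The constant function $g=2$ is conservative, so Lemma~\ref{lem:step} shows that
$h$ remains a conservative level function. Each iteration advances the phase
of an arc or completes an input, so there are at most $2|E|+|I|$ iterations.
At the end $h$ fits $c$, and Lemma~\ref{lem:levels} gives a steady-state. After
setting aside the trivial components made of one arc from an input to an
output, $|I|\le|E|\le4|S|$. An iteration then takes time $O(|S|+\sd(G_z))$.
\end{proof}

\section{The lower bound for partial networks}\label{sec:partial}

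\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Run the algorithm with all capacities equal to $1$. Each intermediate $h$ fits
some capacity function equal to $1$ on $O$. By Lemma~\ref{lem:levels},
uniqueness and the definition of a balancer, $t_h$ is constant on the output
arcs.

Consider an iteration that increases the total output throughput by
$\theta>0$. Rescale $x$ and $f$ so that $\varepsilon=\theta$. Then each of the
$p$ output arcs is rising, and $f=1/p$ on it. Let $b$ be the sum of $f$ on the
other arcs entering $z$. The only arc leaving $z$ carries $1+b$, so by
subadditivity and periodicity
\[
  \Phi_f(z)\le\nu(1+b)-\nu(b)-p\,\nu(1/p)=-\kappa(p).
\]
Lemma~\ref{lem:pot} in $H$ gives $\kappa(p)\le\sum_{s\in S}\Phi_f(s)\le2x(S)$.
Thus the iteration increases $2h(S)$ by $2\theta\,x(S)\ge\theta\,\kappa(p)$.
The other iterations do not decrease $h(S)$. Summing over the run, the final
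level function satisfies
\[
  T\,\kappa(p)\le2h(S)\le4|S|.
\]

If some steady-state has no saturated arc, then $T=n$ by~\ref{r:in}
and~\ref{r:cons}. Lemma~\ref{lem:levels} gives a conservative $g$ that fits $c$
and is at most $1$ on $S$. The run starts below $g$, and stays below $g$ by
Lemma~\ref{lem:step}. Hence $2h(S)\le2|S|$.
\end{proof}

\section{Perspectives}\label{sec:persp}

The two constants in Theorem~\ref{thm:partial} correspond to the two ranges of
the levels, $[0,1]$ without saturation and $[0,2]$ with it. We do not know
whether a partial balancer can use enough of the upper range to have fewer
than $\frac12T\kappa(p)$ splitters. The saturating balancer of~\cite{cgn}
exploits that range, but it contains priority splitters, which we have not
treated. Can their steady-states also be described by one level per splitter?

\end{document}
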